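\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathcal{N}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Ack}{\mathrm{Ack}}
\newcommand{\ACK}{\textsc{Ackermann}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\caut}{\mathcal{C}}
\newcommand{\mach}{\mathcal{M}}
\newcommand{\prog}{\mathcal{P}}

\title{Tropical Partial Differential Equations\\ and Faulty Counter Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tropical differential equation is a condition on the supports of formal power
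series, which says that the terms of lowest order in a differential equation
have a chance to cancel. With one derivation, solvability of finite systems is
in NP, and linear systems can be solved in pseudo-polynomial time. We study
several derivations. By a small-solution theorem, and by a translation from
counter automata whose errors are convex decompositions of the counter vector,
we show that solvability is decidable and \ACK-complete. It is not primitive
recursive even for linear systems of first order. Whether a homogeneous linear
system has a nonzero solution is undecidable with three derivations, so the
greatest solution of a linear system cannot be computed. For nonlinear systems,
two derivations make it undecidable whether a given unknown can be nonzero.
\end{abstract}

\section{Introduction}

\subsubsection*{Context}

The support of a formal power series is the set of exponents at which it has a
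nonzero coefficient. If some series satisfy a polynomial differential equation,
then the terms of lowest order in that equation must cancel, and this constrains
their supports. Tropical differential equations are those constraints, taken on
their own. Grigoriev \cite{Gri17} introduced them as a necessary condition for
the existence of power series solutions. Aroca, Garay and Toghani \cite{AGT16}
proved that, over an uncountable algebraically closed field of characteristic
zero, the tropicalisations of all elements of a differential ideal describe the
supports of its solutions exactly.

With one derivation, there are good algorithms for finite systems. A solvable
linear system has a greatest solution, which is called minimal in \cite{Gri17}
because its orders of vanishing are least. Solvability can be tested, and that
solution found, in pseudo-polynomial time. For nonlinear systems, solvability is
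NP-complete. These results are from \cite{Gri17}, and the solutions of linear
systems were studied further in \cite{GG25}.

The theory was extended to partial differential equations by Falkensteiner,
Garay-L\'opez, Haiech, Noordman, Toghani and Boulier \cite{FGHNTB20}. With
several derivations, a series has no single lowest term, and that role is played
by the vertices of its Newton polyhedron. As noted in \cite{FGHNTB20}, the
infinite system obtained from a whole differential ideal cannot be treated
algorithmically in general, because the existence of power series solutions is
undecidable \cite{DL84}. That says nothing about finite tropical systems, which
give only necessary conditions. Cotterill, Garay and Luviano
\cite[Section~8]{CGL23} discuss computational problems of the partial theory,
and point out that tools which exist for one derivation are missing for several.
To our knowledge, it has been open whether solvability of a finite system is
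decidable, even in the linear case, and no lower bound was known beyond those
for one derivation.

Decidable problems of very high complexity are familiar from the verification of
counter machines whose counters may decrease spontaneously. For these lossy
machines, termination from a given configuration is decidable by Dickson's Lemma
but is not primitive recursive \cite{Sch02,Sch10}. Whether some configuration
has an infinite run is undecidable \cite{May03}; see also \cite{DFS98} for nets
with resets.

\subsubsection*{Contribution}

We show that tropical partial differential equations behave like lossy counter
machines, with derivations in the role of counters.
\begin{itemize}
\item
Solvability of finite systems, linear or not, is decidable. It is in the class
\ACK, and it is primitive recursive for each fixed number of derivations
(Theorem~\ref{th:upper}).
\item
Solvability is \ACK-hard already for linear systems of first order
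(Theorem~\ref{th:ack}).
\item
With three derivations, it is $\Sigma^0_1$-complete whether a homogeneous linear
system of first order has a nonzero solution (Corollary~\ref{cor:undec}). In
particular, Grigoriev's computation of the greatest solution has no counterpart
for three or more derivations.
\item
For nonlinear systems, whether a given unknown can be nonzero is decidable with
one derivation and $\Sigma^0_1$-complete with two
(Theorems \ref{th:finite} and~\ref{th:two}).
\end{itemize}
One case of the last two items remains open, namely linear systems with exactly
two derivations.

The upper bound comes from a gap argument, in the spirit of Rackoff's separation
of small values from large ones \cite{Rac78}. The exponents that matter in a
solution form an antichain. If their sizes have a wide gap, everything above the
gap can be discarded. Below the first such gap, they form a controlled bad
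sequence.

For the lower bounds, we translate counter automata into linear systems. The
translation introduces errors, because an equation sees only the convex hull of
a support. A counter vector may therefore be replaced by any collection of
vectors whose average it dominates. Fixed points that involve convex hulls of
unions also arise in games with several objectives \cite{CFKSW13}. These errors
are stronger than losses, and they defeat the usual simulations, in which the
sum of the counters is kept constant: a vector can be split along the hyperplane
of constant sum without being detected. We keep a \emph{product} constant
instead. A hyperbola is strictly convex, so every nontrivial split lowers the
product in one of its parts. We combine this with Minsky's encoding by prime
powers \cite{Min67}, and with Mayr's device of restarting a bounded computation
forever \cite{May03}.

\subsubsection*{Organisation}

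Section~\ref{s:prelim} defines the equations and the automata, and
Section~\ref{s:transl} translates the latter into the former. The upper bounds
are in Section~\ref{s:upper} and the lower bounds in Section~\ref{s:lower}.
Section~\ref{s:concl} collects the results in a table.

\section{Preliminaries}
\label{s:prelim}

This section fixes the definitions, proves a few elementary facts about them,
and states the results on fast-growing functions that we take from the
literature.

\subsection{Newton Polyhedra}

Let $\N=\{0,1,\ldots\}$, and let $e_1,\ldots,e_m$ be the unit vectors of $\R^m$.
Vectors are ordered componentwise by $\leq$ and lexicographically by $\lex$. The
\emph{norm} $|x|$ of $x\in\N^m$ is the sum of its entries. By Dickson's Lemma
\cite{Dic13}, every subset of $\N^m$ has finitely many minimal elements.

The \emph{Newton polyhedron} of $X\subseteq\N^m$ is
\[\NP(X)=\mathrm{conv}(X)+\R^m_{\geq0},\]
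which is empty if $X$ is. By Dickson's Lemma, it is indeed a polyhedron. Its
vertices belong to $X$ and determine it, and we have $\NP(X+Y)=\NP(X)+\NP(Y)$.
By separation of convex sets,
\begin{equation}\label{eq:sep}
p\notin\NP(X)\quad\text{iff}\quad
\text{some } w\in\R^m_{\geq0}\text{ has }\ip{w}{p}<\ip{w}{x}\text{ for all }x\in X.
\end{equation}
For $J\in\N^m$, let $\partial^JX=\{x-J : x\in X,\ x\geq J\}$. In characteristic
zero, if $X$ is the support of a series in $t_1,\ldots,t_m$, then $\partial^JX$
is the support of its $J$-th derivative.

\subsection{Tropical Differential Equations}

\subsubsection*{Syntax}

Fix $m\geq1$ derivations and unknowns $u_1,\ldots,u_n$. A \emph{monomial} of
degree $d\geq0$ is a formal commutative product
$(\partial^{J_1}u_{i_1})\cdots(\partial^{J_d}u_{i_d})$ with $J_l\in\N^m$. A
\emph{term} consists of a monomial and a \emph{coefficient}, which is a nonempty
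finite subset of $\N^m$. An \emph{equation} is a formal sum
$\tau_1\oplus\cdots\oplus\tau_k$ of $k\geq1$ terms with pairwise distinct
monomials, and a \emph{system} is a finite set of equations.

We write $t^\alpha$ for the coefficient $\{\alpha\}$, and abbreviate $t^0$,
$t^{e_c}$ and $\partial^{e_c}$ to $1$, $t_c$ and $\partial_c$. Factors $1$ and
operators $\partial^0$ are omitted. A system is \emph{linear} if its monomials
have degree at most $1$, and \emph{homogeneous linear} if they have degree
exactly $1$. We call a linear system \emph{simple} if it is of first order
(always $|J|\leq1$) and its coefficients are among $1,t_1,\ldots,t_m$.

\subsubsection*{Semantics}

Let $S=(S_1,\ldots,S_n)$ be a tuple of subsets of $\N^m$. We also write $S_u$
for the component that belongs to an unknown $u$, and we take inclusions and
unions of tuples componentwise. The value of a term $\tau$ with coefficient $A$
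and monomial as above is the Minkowski sum
\[\tau(S)=A+\partial^{J_1}S_{i_1}+\cdots+\partial^{J_d}S_{i_d}.\]
The tuple $S$ is a \emph{solution} of $\tau_1\oplus\cdots\oplus\tau_k$ if every
vertex of $\NP(\tau_1(S)\cup\cdots\cup\tau_k(S))$ belongs to at least two of the
sets $\tau_j(S)$. It is a solution of a system if it is a solution of each
equation. This is the notion of \cite{FGHNTB20}. There, each set is replaced by
the vertices of its Newton polyhedron after every operation, which does not
affect the condition.

\begin{example}
The series $\exp(t_1t_2)$ satisfies $\partial u/\partial t_1-t_2u=0$, whose
tropicalisation is $\partial_1u\oplus t_2u$. Its support $\{(k,k):k\in\N\}$ is a
solution: the only vertex is $(0,1)$, and it belongs to both terms. The set
$\{(0,0),(1,1)\}$ is also a solution, whereas $\{(0,0)\}$ is not.
\end{example}

We shall work with the following reformulation. It shows in particular that
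being a solution depends only on the polyhedra $\NP(\tau_j(S))$.

\begin{theorem}\label{th:cover}
\begin{itemize}
\item[(a)]
A tuple $S$ is a solution of $\tau_1\oplus\cdots\oplus\tau_k$ iff
\[\tau_j(S)\subseteq\NP\Big(\bigcup_{j'\neq j}\tau_{j'}(S)\Big)
\quad\text{for every } j.\]
\item[(b)]
Every solvable linear system has a greatest solution.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P$ be the Newton polyhedron of the union of all the $\tau_j(S)$. If each
vertex of $P$ is in two of these sets, then omitting one set loses no vertex, so
the remaining sets still have the polyhedron $P$. Conversely, a vertex $v$ of
$P$ belongs to some $\tau_j(S)$. If it also lies in the polyhedron of the other
sets, which is contained in $P$, then it is a vertex of that polyhedron, and so
belongs to one of the other sets. This proves (a).

Terms of degree at most $1$ commute with nonempty unions of tuples. Hence, by
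(a), the union of all solutions of a solvable linear system is a solution.
\end{proof}

\subsubsection*{Decision Problems}

\emph{Solvability} asks whether a given system has a solution.
\emph{Nonvanishing} asks whether it has a solution with $S_1\neq\emptyset$. The
empty set is the support of the zero series, and the \emph{zero} tuple
$(\emptyset,\ldots,\emptyset)$ solves every homogeneous linear system. Our
results do not depend on whether numbers are written in unary or in binary.

\subsection{Counter Automata with Convex Errors}

\subsubsection*{Automata}

A \emph{counter automaton} $\caut$ with $m$ counters has a finite set $Q$ of
locations and a finite set of transitions $(q,Z,\delta,q')$, where $q,q'\in Q$,
$Z\subseteq\{1,\ldots,m\}$ and $\delta\in\Z^m$. A \emph{configuration} is a pair
$(q,x)\in Q\times\N^m$. The transition yields a \emph{step}
$(q,x)\to(q',x+\delta)$ whenever $x_c=0$ for all $c\in Z$ and
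$x+\delta\in\N^m$. A \emph{run} is a sequence of steps. Thus steps and runs are
free of errors.

\subsubsection*{Viability}

For a family $W=(W_q)_{q\in Q}$ of subsets of $\N^m$, let
\[\Pre_q(W)=\{x\in\N^m : (q,x)\to(q',x')\text{ for some }q'\in Q
\text{ and }x'\in W_{q'}\}.\]
We say that $W$ is \emph{viable} if $W_q\subseteq\NP(\Pre_q(W))$ for all $q$.
Unions of viable families are viable, so there is a greatest one, which we
always denote by $V$. A configuration $(q,x)$ is \emph{viable} if $x\in V_q$.
Informally, the automaton can continue forever from it, if before each step it
may replace the counter vector by finitely many vectors with a convex
combination below it, and must then continue from all of them.

\begin{example}
Let $q'$ have a loop that does nothing, and let $q$ have two transitions to
$q'$, which add $(-2,0)$ and $(0,-2)$. No step is possible from $(q,(1,1))$, nor
after any loss of counter values. Nevertheless that configuration is viable,
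since $(1,1)$ is the midpoint of $(2,0)$ and $(0,2)$.
\end{example}

An affine map $\psi:\R^m\to\R^k$ is \emph{monotone} if its linear part has
nonnegative entries. Such a map attains a lexicographically least value on every
nonempty subset of $\N^m$, namely at one of its minimal elements. Parts (b) and
(c) below say that convex errors cannot improve a monotone map in all branches
at once.

\begin{theorem}\label{th:viable}
\begin{itemize}
\item[(a)]
We have $V_q=\NP(\Pre_q(V))\cap\N^m$. Consequently, $V_q$ contains all integer
points of $\NP(V_q)$, and so is upward closed. A configuration is viable if it
has a run to a viable configuration, or an infinite run.
\item[(b)]
Let $(q,x)$ be viable and $\psi$ be monotone. Then there is a step from some
$(q,x^\circ)$ to a viable configuration such that $\psi(x^\circ)\lex\psi(x)$.
\item[(c)]
Suppose that exactly two transitions leave $q$: a loop whose vector $\delta$ has
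a negative entry, and an exit. If $\psi$ in (b) is real-valued and invariant
under adding $\delta$, then the step can be chosen to use the exit.
\end{itemize}
\end{theorem}

\begin{proof}
The family $V'_q=\NP(\Pre_q(V))\cap\N^m$ contains $V$. Hence
$\Pre_q(V)\subseteq\Pre_q(V')$, so $V'$ is viable and equals $V$. In particular
$\Pre_q(V)\subseteq V_q$. The configurations of an infinite run form a viable
family. This gives (a).

For (b), we have $x\geq\sum_i\lambda_ix^{(i)}$ for some convex combination of
points $x^{(i)}\in\Pre_q(V)$, and so $\sum_i\lambda_i\psi(x^{(i)})\leq\psi(x)$.
The lexicographically least of finitely many vectors is lexicographically at
most each of their convex combinations. Let $x^\circ$ be a point $x^{(i)}$ at
which $\psi$ is least.

For (c), let $\delta_c<0$, and let $\psi'(y)=(\psi(y),y_c)$. Apply (b) to
$\psi'$ and to a point of $V_q$ at which $\psi'$ is least. If the resulting step
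used the loop, it would end in a point of $V_q$ with a smaller value of $\psi'$.
\end{proof}

\subsection{Fast-Growing Complexity}

Let $f_1(a)=2a$ and $f_{r+1}(a)=f_r^a(1)$, where the exponent denotes iteration.
Note that $f_r(1)=2$ for all $r$. Let $\Ack(n)=f_{n+1}(n)$. The class \ACK\
consists of the problems decidable in time $\Ack(p(n))$ for some primitive
recursive $p$, and hardness is under primitive recursive many-one reductions
\cite{Sch16}. No \ACK-hard problem is primitive recursive.

A sequence $x^{(0)},x^{(1)},\ldots$ in $\N^d$ is \emph{bad} if there are no
$i<j$ with $x^{(i)}\leq x^{(j)}$. It is \emph{$(g,n)$-controlled} if
$|x^{(i)}|\leq g^i(n)$ for all $i$. Part (a) below is standard (see
\cite{Sch16}), and part (b) is the length function theorem for Dickson's Lemma
\cite{FFSS11,Sch16}.

\begin{theorem}\label{th:fast}
\begin{itemize}
\item[(a)]
Every primitive recursive function of $n$ is bounded by $f_r(n+3)$ for some $r$.
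For primitive recursive $F$ and $p$, there is a primitive recursive $p'$ with
$F(n,\Ack(p(n)))\leq\Ack(p'(n))$ for all $n$.
\item[(b)]
Let $g$ be nondecreasing and primitive recursive. There is a primitive recursive
$p$ such that every $(g,n)$-controlled bad sequence in $\N^d$ has length at most
$\Ack(p(d+n))$. For fixed $d$, the length is bounded by a primitive recursive
function of $n$.
\end{itemize}
\end{theorem}

A \emph{Minsky machine} is a deterministic program with two counters, which are
initially zero. It has a start location $\ell_0$ and a halting location
$\ell_h\neq\ell_0$. Every location other than $\ell_h$ carries one instruction.
It either increments a counter and jumps, or it tests a counter and jumps
according to the result, decrementing the counter if it is nonzero. Minsky
machines simulate Turing machines with an elementary overhead in time, and their
halting problem is $\Sigma^0_1$-complete \cite{Min67}.

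\section{Counter Automata versus Linear Systems}
\label{s:transl}

Viability is defined by inclusions, whereas a tropical equation treats its terms
symmetrically. As for tropical linear systems of numbers (cf.\ \cite{GP15}), the
symmetry can be broken by doubling terms.

By Theorem~\ref{th:cover}, an equation $\tau\oplus\tau'$ says that
$\NP(\tau(S))=\NP(\tau'(S))$, and an equation with the single term $\tau$ says
that $\tau(S)=\emptyset$. For unknowns $v,v_1,\ldots,v_k$, where $k\geq0$, let
\[v\sqsubseteq v_1,\ldots,v_k\]
stand for the following equations, in which the $v'_j$ and $v''_j$ are fresh
unknowns:
\[v'_j\oplus v_j\quad\text{and}\quad v''_j\oplus v_j\quad(1\leq j\leq k),
\qquad
v\oplus v'_1\oplus v''_1\oplus\cdots\oplus v'_k\oplus v''_k.\]
They imply that $S_v\subseteq\NP(S_{v_1}\cup\cdots\cup S_{v_k})$. Conversely, if
that inclusion holds, they are satisfied by setting
$S_{v'_j}=S_{v''_j}=S_{v_j}$.

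\begin{theorem}\label{th:transl}
From a counter automaton $\caut$ with $m$ counters, whose vectors are written in
unary, one can compute in polynomial time a simple homogeneous linear system
$\Sigma_\caut$ with $m$ derivations. Its unknowns include one unknown $u_q$ for
each location $q$, and:
\begin{itemize}
\item[(a)]
every solution has $S_{u_q}\subseteq V_q$ for all $q$, and it is the zero tuple
if all the $S_{u_q}$ are empty;
\item[(b)]
some solution has $S_{u_q}=V_q$ for all $q$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider a transition $\theta=(q,Z,\delta,q')$. Write
$\delta=\delta^{(1)}+\cdots+\delta^{(k)}$, where each summand is of the form
$\pm e_c$ and no two summands are opposite. Let $v_0=u_{q'}$, and take fresh
unknowns $v_1,\ldots,v_k$ and $u_\theta$. The equations for $\theta$ are:
\begin{itemize}
\item
$v_j\oplus\partial_cv_{j-1}$ if $\delta^{(j)}=e_c$, and $v_j\oplus t_cv_{j-1}$
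if $\delta^{(j)}=-e_c$, for $1\leq j\leq k$;
\item
$u_\theta\sqsubseteq v_k$;
\item
the single term $\partial_cu_\theta$, for each $c\in Z$.
\end{itemize}
For each location $q$, we add
$u_q\sqsubseteq u_{\theta_1},\ldots,u_{\theta_l}$, where
$\theta_1,\ldots,\theta_l$ are the transitions that leave $q$.

For (a), let $S$ be a solution, and let $W_q=\NP(S_{u_q})\cap\N^m$. The
equations for $\theta$ give
$\NP(S_{v_j})\subseteq\NP(S_{v_{j-1}})-\delta^{(j)}$ for each $j$. So every
$x\in S_{u_\theta}$ satisfies $x+\delta\in\NP(S_{u_{q'}})$, that is,
$x+\delta\in W_{q'}$. Also $x_c=0$ for $c\in Z$, since
$\partial_cS_{u_\theta}=\emptyset$. Thus $S_{u_\theta}\subseteq\Pre_q(W)$. The
equations for $q$ now give $W_q\subseteq\NP(S_{u_q})\subseteq\NP(\Pre_q(W))$.
Hence $W$ is viable, and $S_{u_q}\subseteq W_q\subseteq V_q$. If all the
$S_{u_q}$ are empty, the same inclusions show that the sets for all the $v_j$
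and $u_\theta$ are empty, and then so are the sets for their copies.

For (b), let $S_{u_q}=V_q$. Let $S_{v_j}$ be $\partial_cS_{v_{j-1}}$ or
$S_{v_{j-1}}+e_c$, according to the equation that introduces $v_j$. No
coordinate is shifted in both directions, so
$S_{v_k}=\{x\in\N^m:x+\delta\in V_{q'}\}$. Let $S_{u_\theta}$ consist of the
points of $S_{v_k}$ that vanish on $Z$. The union of the $S_{u_\theta}$ over the
transitions that leave $q$ is $\Pre_q(V)$. Since $V$ is viable, all the required
inclusions hold.
\end{proof}

\section{Upper Complexity Bounds}
\label{s:upper}

Throughout this section, systems may be nonlinear. Given a system, let $s\geq2$
be an integer that bounds $m$, $n$, the degrees of the monomials, the norms of
the derivatives $J$, and the norms of the points in the coefficients.

A larger exponent may survive a derivative that removes a smaller one, so we
need a refinement of $\leq$. Write $x\preceq y$ if $x\leq y$ and
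$\min(x_c,s)=\min(y_c,s)$ for every $c$. For $1\leq i\leq n$ and $x\in\N^m$, let
\[\iota(i,x)=\big(i,\ n-i,\ x,\ s-\min(x_1,s),\ \ldots,\ s-\min(x_m,s)\big)
\in\N^{2m+2}.\]
Then $\iota(i,x)\leq\iota(j,y)$ iff $i=j$ and $x\preceq y$. The \emph{core}
$S^\circ$ of a tuple $S$ consists of the $\preceq$-minimal points of its
components. It is finite by Dickson's Lemma, and $S^\circ_i$ is empty only if
$S_i$ is.

\begin{theorem}\label{th:finite}
\begin{itemize}
\item[(a)]
If $S$ is a solution and $S^\circ\subseteq S'\subseteq S$, then $S'$ is a
solution.
\item[(b)]
Nonvanishing, and the existence of a nonzero solution, are in $\Sigma^0_1$. Both
are decidable if $m=1$.
\end{itemize}
\end{theorem}

\begin{proof}
If $x\preceq y$ and $y\geq J$ for a derivative $J$ of the system, then
$x\geq J$, because the entries of $J$ are at most $s$. Hence, for each term
$\tau$, every point of $\tau(S)$ is above a point of $\tau(S^\circ)$. So
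$\NP(\tau(S'))=\NP(\tau(S))$, and (a) follows by Theorem~\ref{th:cover}.

For (b), it suffices by (a) to enumerate finite tuples. Whether a finite tuple
is a solution can be checked by linear programming. If $m=1$, each component of
a core consists of a subset of $\{0,\ldots,s-1\}$ and at most one further
number. Once the subsets and the presence of the further numbers are fixed, each
term is either empty or has a least element that is an affine function of those
numbers. Being a solution is then expressible in Presburger arithmetic.
\end{proof}

Part (a) gives finite solutions but no bound on them, and Section~\ref{s:lower}
will show that no computable bound exists for nonzero solutions. The main result
of this section is that there is a bound if we only ask for some solution, or
for one that contains prescribed points.

\begin{theorem}\label{th:upper}
Given a system and a tuple $F$ of finite sets, whether the system has a solution
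$S\supseteq F$ is in \ACK. For each fixed $m$, the problem is primitive
recursive. In particular, both statements hold for solvability.
\end{theorem}

\begin{proof}
Enlarge $s$ so that it also bounds the norms of the points of $F$. We first show
that distant points do not help to cover a small one.
\begin{itemize}
\item[(I)]
Let $R\geq1$, $p\in\N^m$ and $B,B'\subseteq\N^m$. Suppose that $p$ and all
points of $B$ have norm at most $R$, and that all points of $B'$ have norm
greater than $m!\,R^{m+1}$. If $p\in\NP(B\cup B')$, then $p\in\NP(B)$.
\end{itemize}
Suppose $p\notin\NP(B)$. Since $B$ is finite, we can perturb and scale the
vector given by \eqref{eq:sep} to obtain a solution $w\in\R^m$ of
\[w_c\geq1\quad(1\leq c\leq m),\qquad \ip{w}{b-p}\geq1\quad(b\in B).\]
These inequalities define a polyhedron without lines, so we may take $w$ to be a
vertex. Their coefficients are integers of absolute value at most $R$. By
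Cramer's rule, $w_c\leq m!\,R^m$ for all $c$, and so
$\ip{w}{p}\leq m!\,R^{m+1}$. For $b'\in B'$, we have
$\ip{w}{b'}\geq|b'|>\ip{w}{p}$. Thus $w$ separates $p$ from $B\cup B'$, which
proves (I).

Let $g(M)=M^{6M}$. A solution can be cut at any gap of that width.
\begin{itemize}
\item[(II)]
Let $M\geq s$, and let $S$ be a solution in which no point has its norm in the
interval $(M,g(M)]$. Then the points of norm at most $M$ form a solution $S'$.
\end{itemize}
Let $R=M^3$. For each term $\tau$, the points of $\tau(S')$ have norm at most
$s+sM\leq R$. A point of $\tau(S)\setminus\tau(S')$ is a sum of vectors in
$\N^m$, one of which is $x-J$ with $|x|>g(M)$. Its norm therefore exceeds
\[g(M)-M\ \geq\ M^{4M+3}\ \geq\ m!\,R^{m+1}.\]
Now consider an equation $\tau_1\oplus\cdots\oplus\tau_k$ and a point
$p\in\tau_j(S')$. By Theorem~\ref{th:cover}, $p$ lies in the Newton polyhedron
of $\bigcup_{j'\neq j}\tau_{j'}(S)$. By (I), it lies in the Newton polyhedron of
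$\bigcup_{j'\neq j}\tau_{j'}(S')$. Theorem~\ref{th:cover} then gives (II).

Suppose that $S\supseteq F$ is a solution. By Theorem~\ref{th:finite}, so is the
finite tuple $S^\circ\cup F$. Let $M_k=g^k(s)$, and let $L$ be least such that
no point of $S^\circ\cup F$ has its norm in $(M_L,M_{L+1}]$. By (II), there is a
solution that contains $F$ and whose points have norm at most $M_L$.

It remains to bound $L$. For each $k<L$, choose an index $i_k$ and a point
$x^{(k)}\in S^\circ_{i_k}\cup F_{i_k}$ whose norm is in $(M_k,M_{k+1}]$. These
points are distinct. Their norms exceed $s$, so they belong to the core. Hence
the vectors $\iota(i_k,x^{(k)})$ are pairwise incomparable. Moreover,
\[|\iota(i_k,x^{(k)})|\ \leq\ s+M_{k+1}+s^2\ \leq\ M_{k+2}\ =\ g^k(M_2).\]
They thus form a $(g,M_2)$-controlled bad sequence of length $L$ in $\N^{2m+2}$.
By Theorem~\ref{th:fast}, $M_L=g^L(s)$ is at most $\Ack(p(s))$ for a fixed
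primitive recursive $p$. For fixed $m$, it is bounded by a primitive recursive
function of $s$. Trying all tuples within that bound takes time elementary in
the bound and the input, and Theorem~\ref{th:fast}~(a) completes the proof.
\end{proof}

\section{Lower Complexity Bounds}
\label{s:lower}

We begin with nonlinear systems, where no automata are needed. Two segments in
the plane are parallel iff their Minkowski sum is a segment, and this expresses
multiplication.

\begin{theorem}\label{th:two}
Nonvanishing is $\Sigma^0_1$-complete for systems with two derivations.
\end{theorem}

\begin{proof}
Membership is in Theorem~\ref{th:finite}. Consider expressions built from
unknowns and singletons $t^\alpha$ by union and by product, where product is
evaluated as Minkowski sum. Write $E\equiv E'$ for the condition that the values
of $E$ and $E'$ have the same Newton polyhedron. It can be expressed by a
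system, using a fresh unknown $y_E$ for each subexpression $E$:
\begin{itemize}
\item
if $E$ is an unknown or a singleton, take $y_E\oplus E$;
\item
if $E=E_1E_2$, take $y_E\oplus y_{E_1}y_{E_2}$;
\item
if $E=E_1\cup E_2$, take $y_E\sqsubseteq y_{E_1},y_{E_2}$ and
$y_{E_1}\sqsubseteq y_E$ and $y_{E_2}\sqsubseteq y_E$.
\end{itemize}
These force $y_E$ to have the same polyhedron as $E$, and they can always be
satisfied. Then $y_E\oplus y_{E'}$ expresses $E\equiv E'$.

Suppose that the polyhedra of $A$, $B$, $C$ and $D$ have the single vertices
$(i,0)$, $(0,j)$, $(k,0)$ and $(0,l)$, with $i,j,k,l\geq1$. Let
$\mathrm{Par}(A,B,C,D)$ be the condition
\[(A\cup B)(C\cup D)\equiv AC\cup BD.\]
It says that the linear form $x_1/(i+k)+x_2/(j+l)$ is at least $1$ at both
$(i,l)$ and $(k,j)$. The two values add up to $2$, so this holds iff both are
$1$, which is iff $il=jk$.

By Matiyasevich's theorem \cite{Mat93}, it is $\Sigma^0_1$-hard to decide whether
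a conjunction of constraints $\xi=1$, $\xi=\eta+\zeta$ and $\xi=\eta\zeta$ has a
solution in positive integers. For each variable $\xi$, take unknowns $a_\xi$,
$b_\xi$, $a'_\xi$ and $b'_\xi$, and impose
\[\partial_2a_\xi,\qquad \partial_1b_\xi,\qquad
a_\xi\equiv t_1a'_\xi,\qquad b_\xi\equiv t_2b'_\xi,\qquad
\mathrm{Par}(a_\xi,b_\xi,t_1,t_2).\]
For the distinguished unknown, impose $u_1\equiv\prod_\xi a_\xi b_\xi$. In a
solution with $S_1\neq\emptyset$, the sets for all the $a_\xi$ and $b_\xi$ are
nonempty. So their polyhedra have single vertices $(i_\xi,0)$ and $(0,i_\xi)$
for some $i_\xi\geq1$. Conversely, any choice of positive integers $i_\xi$
arises from such a solution. The three kinds of constraints are now expressed by
$a_\xi\equiv t_1$, by $a_\xi\equiv a_\eta a_\zeta$, and by
$\mathrm{Par}(a_\xi,b_\eta,a_\zeta,t_2)$.
\end{proof}

For linear systems, we go through Theorem~\ref{th:transl}. The next theorem is
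the basis of both remaining lower bounds. Note that its part (b) concerns all
configurations, however large their counters are.

\begin{theorem}\label{th:three}
From a Minsky machine $\mach$, one can compute in polynomial time an automaton
$\caut_\mach$ with three counters, whose locations include $\ell_0$, such that:
\begin{itemize}
\item[(a)]
if $\mach$ halts after $T$ steps, then $(\ell_0,(1,30^T,0))$ has an infinite
run;
\item[(b)]
if $\mach$ does not halt, then no configuration is viable.
\end{itemize}
\end{theorem}

\begin{proof}
We first simulate $\mach$ by a program $\prog$ that keeps a product constant.
We then implement $\prog$ by $\caut_\mach$. Finally, we show that a viable
configuration with the least product leaves no room for errors.

The program $\prog$ has finitely many locations, and two variables $X$ and $Y$
that range over the positive integers. Each of its \emph{moves} goes from a
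location $p$ to a location $p'$, acts on one variable, and has positive integer
parameters $a,a_0,b,b_0$. It is enabled if that variable equals $aj+a_0$ for
some $j\in\N$, and it changes that variable to $bj+b_0$. We use moves in two
ways.
\begin{itemize}
\item
To \emph{test} that $X\equiv i\pmod a$, where $1\leq i\leq a$, we use the move
$aj+i\mapsto aj+i$ on $X$.
\item
To \emph{multiply by} $b/a$, where $a$ and $b$ are coprime, we use the move
$aj+a\mapsto bj+b$ on $X$, which leads to a new location, followed by the move
$bj+b\mapsto aj+a$ on $Y$. Both can be performed iff $bX/a$ and $aY/b$ are
integers.
\end{itemize}
Let $\kappa_p=a/b$ if $p$ is the new location inside a multiplication by $b/a$,
and let $\kappa_p=1$ for all other locations. Every move preserves the
\emph{potential} $\kappa_pXY$ of a state $(p,X,Y)$.

Name the counters of $\mach$ by the primes $2$ and $3$. The value of counter
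$\pi$ will be the exponent of $\pi$ in $X$, and the exponent of $5$ will count
steps. The program has the locations of $\mach$, connected as follows.
\begin{itemize}
\item
An increment of $\pi$ becomes a multiplication by $5\pi$.
\item
The nonzero branch of a test of $\pi$ becomes a multiplication by $5/\pi$.
\item
The zero branch becomes a choice of a test $X\equiv i\pmod\pi$ with
$1\leq i<\pi$, which leads to a new location, followed by a multiplication by
$5$.
\item
At $\ell_h$, there are three loops, which multiply by $1/2$, $1/3$ and $1/5$.
There is also a test $X\equiv1\pmod6$, which leads to $\ell_0$.
\end{itemize}
The program has the following property.
\begin{itemize}
\item[(I)]
If $\mach$ halts after $T$ steps, then $\prog$ has an infinite run from
$(\ell_0,1,30^T)$. If $\prog$ has an infinite run from any state, then $\mach$
halts.
\end{itemize}
In the first case, all values of $X$ needed to simulate $\mach$ divide $30^T$,
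so $\prog$ can reach $\ell_h$. It can then bring $X$ back to $1$, which returns
it to $(\ell_0,1,30^T)$. For the second statement, observe that $X$ is bounded
along a run, because the potential is constant. Every simulated instruction
raises the exponent of $5$ in $X$, and only the loops at $\ell_h$ lower it. So
an infinite run visits $\ell_h$ infinitely often. Those loops decrease $X$, so
the run eventually takes the test that leads to $\ell_0$, with $X$ coprime to
$6$. From then until its next visit to $\ell_h$, it follows the computation of
$\mach$ from zero counters. Hence $\mach$ halts.

\begin{figure}[t]
\[\begin{array}{c|c|c|c}
\text{source}&\text{counter tested for zero}&\text{vector added}&\text{target}\\ \hline
p&\text{none}&(-a_0,-1,0)&h\\
h&\text{none}&(-a,0,1)&h\\
h&x&(b_0,1,0)&h'\\
h'&\text{none}&(b,0,-1)&h'\\
h'&z&(0,0,0)&p'
\end{array}\]
\caption{Implementing a move $aj+a_0\mapsto bj+b_0$ on $X$ from $p$ to $p'$}
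\label{f:move}
\end{figure}

We now define $\caut_\mach$, calling its counters $x$, $y$ and $z$. It has the
locations of $\prog$, and two further locations $h$ and $h'$ for each move. A
move on $X$ is implemented by the transitions in Figure~\ref{f:move}. For a move
on $Y$, the first two counters are exchanged. Those transitions give a run from
$(p,(aj+a_0,Y,0))$ to $(p',(bj+b_0,Y,0))$ for all $j\in\N$ and $Y\geq1$. So (a)
follows from (I).

For (b), let $U_p=\{(X,Y):(X,Y,0)\in V_p\}$ for each location $p$ of $\prog$.
Every step from $p$ requires $x,y\geq1$, so both entries of each pair in $U_p$
are positive. We show that convex errors inside an implementation amount to no
more than convex errors before the move. By symmetry, it suffices to spell out
the arguments for moves on $X$.
\begin{itemize}
\item[(II)]
In the notation of Figure~\ref{f:move}, if $(h',(x,y,z))$ is viable, then
$(x+bz,y)\in U_{p'}$.
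\end{itemize}
For any $w\in\R^2_{\geq0}$, the map $w_1(x+bz)+w_2y$ is monotone and is
invariant under the loop at $h'$. The exit from $h'$ tests $z$ and changes
nothing. By Theorem~\ref{th:viable}~(c), there is therefore a pair
$(X',Y')\in U_{p'}$ with $w_1X'+w_2Y'\leq w_1(x+bz)+w_2y$. As $w$ was arbitrary,
\eqref{eq:sep} gives $(x+bz,y)\in\NP(U_{p'})$. Hence $(x+bz,y,0)$ is an integer
point of $\NP(V_{p'})$, and it belongs to $V_{p'}$ by
Theorem~\ref{th:viable}~(a).
\begin{itemize}
\item[(III)]
Let $(X,Y)\in U_p$ and $w\in\R^2_{\geq0}$. Then $\prog$ has a move from some
state $(p,X^\circ,Y^\circ)$ to some state $(p',X',Y')$ such that
$(X',Y')\in U_{p'}$ and $w_1X^\circ+w_2Y^\circ\leq w_1X+w_2Y$.
\end{itemize}
Let $H=w_1X+w_2Y$. Apply Theorem~\ref{th:viable}~(b) to $(p,(X,Y,0))$ and the
map $(z,\ w_1x+w_2y)$. We obtain a step to a viable configuration from a vector
with $z=0$ and $w_1x+w_2y\leq H$. That step enters the implementation of some
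move, say the one in Figure~\ref{f:move}. So there is a viable configuration at
$h$ where
\[\psi=w_1(x+az+a_0)+w_2(y+1)\]
is at most $H$. The map $\psi$ is monotone and is invariant under the loop at
$h$. By Theorem~\ref{th:viable}~(c), there are $j,k\in\N$ such that the exit
leads from $(h,(0,k,j))$ to a viable configuration $(h',(b_0,k+1,j))$, and
\[w_1(aj+a_0)+w_2(k+1)\leq H.\]
By (II), $(bj+b_0,k+1)\in U_{p'}$. Thus (III) holds with
$(X^\circ,Y^\circ)=(aj+a_0,k+1)$.

Suppose now that some configuration of $\caut_\mach$ is viable. Applying
Theorem~\ref{th:viable} (b) and (c) with $\psi=0$ as necessary, we find a viable
configuration at some location $h'$. By (II), some $U_p$ is nonempty. Call a
state $(p,X,Y)$ \emph{critical} if $(X,Y)\in U_p$ and its potential is least
among all such states. Critical states exist, since the potentials are positive
rationals with bounded denominators.

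Let $(p,X,Y)$ be critical, and apply (III) with $w=(1/X,1/Y)$. The resulting
move preserves the potential, and its target $(p',X',Y')$ has
$(X',Y')\in U_{p'}$. By minimality, $X^\circ Y^\circ\geq XY$. Hence
\[1\ \leq\ \sqrt{\frac{X^\circ}{X}\cdot\frac{Y^\circ}{Y}}
\ \leq\ \frac12\Big(\frac{X^\circ}{X}+\frac{Y^\circ}{Y}\Big)\ \leq\ 1.\]
Equality of the geometric and arithmetic means forces $X^\circ=X$ and
$Y^\circ=Y$. So the move starts from $(p,X,Y)$ itself, and its target is again
critical. It follows that $\prog$ has an infinite run, and by (I), $\mach$
halts.
\end{proof}

\begin{remark}\label{rem:idle}
We may give $\caut_\mach$ further counters that it neither tests nor changes,
and further locations, as long as no new transitions leave its own locations.
Runs are preserved, with the further counters at zero. A viable family,
restricted to the locations of $\caut_\mach$ and projected to the first three
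counters, is viable for $\caut_\mach$. So if $\mach$ does not halt, there is
still no viable configuration at a location of $\caut_\mach$.
\end{remark}

\begin{corollary}\label{cor:undec}
Fix $m\geq3$. For simple homogeneous linear systems with $m$ derivations, both
nonvanishing and the existence of a nonzero solution are $\Sigma^0_1$-complete.
The vertices of the Newton polyhedra of the greatest solution cannot be computed
from the system, although it is decidable whether a given point belongs to a
given component of that solution.
\end{corollary}

\begin{proof}
Give $\caut_\mach$ $m$ counters as in Remark~\ref{rem:idle}, translate it by
Theorem~\ref{th:transl}, and make $u_{\ell_0}$ the first unknown. If $\mach$
halts, then $V_{\ell_0}\neq\emptyset$, so some solution has
$S_1\neq\emptyset$. Otherwise, the zero tuple is the only solution. Membership
in $\Sigma^0_1$ is in Theorem~\ref{th:finite}. The vertices of the greatest
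solution would tell us whether it is zero. The last statement is a case of
Theorem~\ref{th:upper}.
\end{proof}

Solvability corresponds to viability of a given configuration, so the automaton
must now produce the number $30^T$ by itself. It need not do so exactly. Because
Theorem~\ref{th:three}~(b) holds for all counter values, we only need an
automaton that can reach a large value and cannot run forever. Weak computers of
this kind go back to \cite{MM81}. Ours is adapted from the game with coins in
boxes in \cite{IMO10}. Its termination is witnessed by monotone affine maps, so
it survives convex errors.

\begin{theorem}\label{th:ack}
\begin{itemize}
\item[(a)]
Solvability is \ACK-complete. It is \ACK-hard already for simple linear systems
in which a single equation has a constant term.
\item[(b)]
For every primitive recursive $F$, there is an $m$ such that solvability of
those systems with $m$ derivations cannot be decided in time $F$.
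\end{itemize}
\end{theorem}

\begin{proof}
Membership is in Theorem~\ref{th:upper}. Given a Minsky machine $\mach$ and
integers $r\geq2$ and $a\geq1$, let $\caut$ be the following automaton with
$r+1$ counters. It contains $\caut_\mach$, which works on the first three
counters. It also has locations $q_0$, $\beta$ and $\beta_1,\ldots,\beta_{r-1}$,
with the transitions in Figure~\ref{f:boxes}.

\begin{figure}[t]
\[\begin{array}{c|c|c|l}
\text{source}&\text{vector added}&\text{target}&\\ \hline
q_0&ae_1&\beta&\\
\beta&-e_j+2e_{j+1}&\beta&1\leq j\leq r\\
\beta&-e_j&\beta_j&1\leq j<r\\
\beta_j&e_{j+1}-e_{j+2}&\beta_j&1\leq j<r\\
\beta_j&0&\beta&1\leq j<r\\
\beta&e_1&\ell_0&
\end{array}\]
\caption{Producing a large value (no transition has a zero test)}
\label{f:boxes}
\end{figure}

\begin{itemize}
\item[(I)]
If $\mach$ halts after $T$ steps and $30^T\leq f_r(a)$, then $(q_0,0)$ is
viable.
\end{itemize}
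We claim that for $1\leq k\leq r$ and $v\geq1$, a run from $\beta$ to $\beta$
can change the last $k+1$ counters from $(v,0,\ldots,0)$ to
$(0,f_k(v),0,\ldots,0)$, leaving the others unchanged. For $k=1$, repeat the
loop at $\beta$ with $j=r$. To pass from $k$ to $k+1$, let $j=r-k$. One use of
the loop at $\beta$ turns the last $k+2$ counters into $(v-1,2,0,\ldots,0)$,
where $2=f_k(1)$. From $(i,v',0,\ldots,0)$ with $i,v'\geq1$, the inductive
hypothesis leads to $(i,0,f_k(v'),0,\ldots,0)$. A visit to $\beta_j$ then leads
to $(i-1,f_k(v'),0,\ldots,0)$. After $v-1$ such rounds, we reach
$(0,f_k^v(1),0,\ldots,0)$, as claimed.

Taking $k=r$, we obtain a run from $(q_0,0)$ to
$(\ell_0,(1,f_r(a),0,\ldots,0))$. That configuration is viable by
Theorem~\ref{th:three}~(a), since $V_{\ell_0}$ is upward closed. So (I) follows
by Theorem~\ref{th:viable}~(a).

\begin{itemize}
\item[(II)]
If $\mach$ does not halt, then $(q_0,0)$ is not viable.
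\end{itemize}
Define the \emph{rank} in $\N^{r+1}$ of a configuration at $\beta$ or $\beta_j$
by the monotone maps
\begin{align*}
\psi_\beta(x)&=(2x_1,\ldots,2x_{r+1}),\\
\psi_{\beta_j}(x)&=(2x_1,\ldots,2x_{j-1},\ 2x_j+1,\ x_{j+2},\ 0,\ldots,0).
\end{align*}
Every step between those locations lowers the rank lexicographically. Indeed,
the $j$-th loop at $\beta$, and the steps that enter or leave $\beta_j$, lower
entry $j$ and keep the earlier entries. The loop at $\beta_j$ lowers entry $j+1$
and keeps the earlier entries.

If $(q_0,0)$ were viable, some configuration at $\beta$ would be viable. Choose
a viable configuration of least rank at $\beta$ or some $\beta_j$. By
Theorem~\ref{th:viable}~(b), there is a step from a configuration of at most
that rank to a viable configuration. By Remark~\ref{rem:idle}, the latter is not
at $\ell_0$. So it has a smaller rank, which is a contradiction.

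Let $\Sigma$ consist of $\Sigma_\caut$ and the equation $1\oplus u_{q_0}$, which
says that $0\in S_{u_{q_0}}$. By Theorem~\ref{th:transl}, $\Sigma$ is solvable
iff $(q_0,0)$ is viable. It has $r+1$ derivations, and it is computable in time
polynomial in $r$, $a$ and the size of $\mach$.

For (a), let $L$ be a problem in \ACK. From an input $\sigma$, compute in
polynomial time a Minsky machine that loads $\sigma$, runs the decision
procedure for $L$, halts if the answer is yes, and loops forever otherwise. By
Theorem~\ref{th:fast}~(a), there is a primitive recursive $p\geq1$ such that, if
the machine halts after $T$ steps, then $30^T\leq\Ack(p(|\sigma|))$. Take
$a=p(|\sigma|)$ and $r=a+1$. By (I) and (II), $\Sigma$ is solvable iff
$\sigma\in L$, and the reduction is primitive recursive.

For (b), we may assume that $F$ is nondecreasing. By the time hierarchy theorem,
some primitive recursive problem $L$ is not reducible in polynomial time to any
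problem decidable in time $F$. For this $L$, the number $30^T$ is bounded by a
primitive recursive function of $|\sigma|$, and so by $f_r(|\sigma|+3)$ for some
fixed $r\geq2$. With $a=|\sigma|+3$, the construction reduces $L$ in polynomial
time to solvability with $r+1$ derivations.
\end{proof}

\section{Conclusion}
\label{s:concl}

Figure~\ref{f:table} summarises Theorems \ref{th:finite}, \ref{th:upper},
\ref{th:two} and \ref{th:ack} and Corollary~\ref{cor:undec}. There, `PR' stands
for primitive recursive, and `pseudo-P' for pseudo-polynomial time. The column
for one derivation is due to Grigoriev \cite{Gri17}, except for its last entry,
which is the observation in Theorem~\ref{th:finite}~(b). The entries in bold are
new.

\begin{figure}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c|}
derivations & $1$ & $2$ & fixed $m\geq3$ & unbounded\\ \hline
solvability, linear & pseudo-P & \textbf{PR} & \textbf{PR}
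  & \textbf{Ackermann-complete}\\ \hline
solvability, general & NP-complete & \textbf{PR} & \textbf{PR}
  & \textbf{Ackermann-complete}\\ \hline
nonvanishing, linear & pseudo-P & open
  & $\mathbf{\Sigma^0_1}$\textbf{-complete}
  & $\mathbf{\Sigma^0_1}$\textbf{-complete}\\ \hline
nonvanishing, general & decidable
  & $\mathbf{\Sigma^0_1}$\textbf{-complete}
  & $\mathbf{\Sigma^0_1}$\textbf{-complete}
  & $\mathbf{\Sigma^0_1}$\textbf{-complete}\\ \hline
\end{tabular}
\caption{Complexity of finite systems of tropical differential equations}
\label{f:table}
\end{figure}

We have not settled nonvanishing for linear systems with two derivations. The
proof of Theorem~\ref{th:three} needs two counters to carry the hyperbola and a
third to rescale them, and the proof of Theorem~\ref{th:two} needs products. For
fixed $m$, Theorem~\ref{th:ack}~(b) shows that the complexity of solvability
climbs through all primitive recursive levels as $m$ grows, but we have not
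determined the exact level for each $m$.

\end{document}
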